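\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Fourier dimension threshold for Khintchine's theorem]{The Fourier dimension threshold for Khintchine's theorem with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$, let $\psi:\NN\to[0,1/2]$, and let $\gamma=(\gamma_q)$ be a sequence in $\RR^n$. Put
$$
W(\psi,\gamma)=\{x\in\RR^n:\|qx-\gamma_q\|<\psi(q)\text{ for infinitely many }q\in\NN\}.
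$$
We prove that every probability measure of Fourier dimension greater than $4n/(n+1)$ gives this set measure $0$ or $1$ according as $\sum\psi(q)^n$ converges or diverges. The threshold is exact: the divergence half fails for a measure of Fourier dimension $4n/(n+1)$ and a non-increasing $\psi$. Thus the divergence half needs exactly twice the Fourier dimension that the convergence half needs.
\end{abstract}

\maketitle

\section{Main Results}\label{main}

We use $|x|$ for the maximum norm of a vector, $\|x\|$ for its distance to $\ZZ^n$ in that norm, and $|A|$ for the size of a finite set. We put $e(t)=e^{2\pi it}$ and $\TT^n=\RR^n/\ZZ^n$. We write $X\lesssim Y$ if $X\le CY$ for some constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The Fourier transform and the Fourier dimension of a Borel probability measure $\mu$ on $\RR^n$ are
$$
\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x),\qquad
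\dim_F\mu=\sup\{s\ge0:|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s/2}\}.
$$

Let $\psi:\NN\to[0,1/2]$ be any function and let $\gamma=(\gamma_q)_{q\in\NN}$ be any sequence in $\RR^n$. The points $\gamma_q$ are called targets. Define
\begin{align*}
N(x,Q)&=|\{q\le Q:\|qx-\gamma_q\|<\psi(q)\}|,\\
\Psi(Q)&=\sum_{q\le Q}(2\psi(q))^n,
\end{align*}
and let $W(\psi,\gamma)$ be the set of $x\in\RR^n$ for which $N(x,Q)\to\infty$.

\begin{thm}\label{thm-1}
Let $n\ge3$ and let $\mu$ be a Borel probability measure on $\RR^n$.
\begin{enumerate}
\item[(i)] If $\dim_F\mu>2n/(n+1)$ and $\sum\psi(q)^n<\infty$, then $\mu(W(\psi,\gamma))=0$.
\item[(ii)] If $\dim_F\mu>4n/(n+1)$ and $\sum\psi(q)^n=\infty$, then $\mu(W(\psi,\gamma))=1$. In fact,
$$
\lim_{Q\to\infty}\frac{N(x,Q)}{\Psi(Q)}=1\quad\text{for $\mu$-almost every $x$.}
$$
\end{enumerate}
\end{thm}

It follows from known results that the number in (i) cannot be lowered (see Section \ref{mot-2}). Our principal result is that the larger number in (ii) cannot be lowered either.

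\begin{thm}\label{thm-2}
Let $n\ge3$. There are a compactly supported Borel probability measure $\mu$ on $\RR^n$, a non-increasing function $\psi:\NN\to(0,1/2]$, and a sequence $\gamma$ such that
$$
\dim_F\mu=\frac{4n}{n+1},\qquad \sum_{q=1}^\infty\psi(q)^n=\infty,\qquad \mu(W(\psi,\gamma))=0.
$$
\end{thm}

In particular, Fourier dimension $4$ is sufficient for Khintchine's theorem with moving targets in every $\RR^n$ with $n\ge3$, and no smaller constant is. In $\RR^3$ even Fourier dimension $3$ is insufficient. The targets in Theorem \ref{thm-2} do vary with $q$, and we do not determine the threshold for a fixed target.

Sections \ref{mot-1} and \ref{mot-2} review earlier work, Section \ref{apps} gives examples, and Section \ref{remarks} sketches the arguments. Theorem \ref{thm-1} is proved in Section \ref{proof-1} and Theorem \ref{thm-2} in Sections \ref{notation}--\ref{measure}. Section \ref{questions} lists some problems that remain.

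\section{Motivation: Khintchine's Theorem for Singular Measures}\label{mot-1}

Khintchine \cite{Kh} proved that, for non-increasing $\psi$, the set $W(\psi,0)$ is Lebesgue null or conull according as $\sum\psi(q)^n$ converges or diverges. Monotonicity was removed for $n\ge2$ by Gallagher \cite{Ga}, and in the inhomogeneous case for $n\ge3$ by Yu \cite{Yu}. For moving targets see Allen and Ram\'irez \cite{AR} and Michaud and Ram\'irez \cite{MR}.

Which other measures obey this law? The question goes back to Kleinbock, Lindenstrauss and Weiss \cite[Question 10.1]{KLW}, and it is stated in this generality, on the line, as Problem 2 of \cite{DJ}. The best known answers use the geometry of the measure. They cover nondegenerate manifolds \cite{Be,BY} and self-similar measures \cite{KL,BHZ}.

There are also criteria involving only the size of $\widehat\mu$. Pollington, Velani, Zafeiropoulos and Zorin \cite{PVZZ} showed that logarithmic decay suffices when the denominators are restricted to a lacunary sequence. For unrestricted denominators, Chow and Yu \cite{CY2} proved the law for monotone $\psi$ and a fixed target under the averaged condition
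$$
\sum_{\xi\in\ZZ^n,\ |\xi|\le X}|\widehat\mu(\xi)|\lesssim X^{b}\quad\text{for some } b<\frac{n-1}{n+1}.
$$
This applies to certain missing-digit measures, which have Fourier dimension zero. It follows from a pointwise bound $|\widehat\mu(\xi)|\lesssim|\xi|^{-a}$ only if $a>n-1+2/(n+1)$, and such a bound forces $\mu$ to be absolutely continuous.

The work closest to Theorem \ref{thm-1} is another paper of Chow and Yu \cite{CY1}. They use pointwise decay to transfer first and second moments from Lebesgue measure to $\mu$. Among other things they obtain the divergence case of Gallagher's multiplicative theorem on curved hypersurfaces in $\RR^n$, $n\ge5$, where the decay exponent is at least $2$. Our proof of Theorem \ref{thm-1} is a moment computation of the same kind.

In such arguments the second moment demands more decay than the first, and one may suspect that the difference is a defect of the method. Theorems \ref{thm-1} and \ref{thm-2} show that it is real, and they identify it exactly.

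\section{Motivation: Fourier Decay on Diophantine Sets}\label{mot-2}

Kaufman \cite{Ka} constructed measures with nearly optimal Fourier decay on sets of very well approximable real numbers. Hambrook \cite[Theorem 1.2]{Ha} extended the construction to higher dimensions and to general sets of denominators. In particular, for $\tau>1/n$ there is a probability measure of Fourier dimension at least $2/(1+\tau)$ carried by
$$
\{x\in\RR^n:\|qx\|\le q^{-\tau}\text{ for infinitely many }q\in\NN\}.
$$
Letting $\tau$ decrease to $1/n$ shows that the number $2n/(n+1)$ in Theorem \ref{thm-1}(i) is optimal.

Matching upper bounds are due to Hambrook and Yu \cite{HY} and to Cai and Hambrook \cite{CH}. For a fixed target, Theorem \ref{thm-1}(i) is essentially contained in these papers. We include it for comparison and because its proof takes only a few lines. Hambrook and Yu also showed that compact sets of badly approximable vectors have Fourier dimension at most $2n/(n+1)$. So neither of the two familiar kinds of exceptional set can give Theorem \ref{thm-2}. We know of no earlier counterexample to the divergence half with Fourier dimension above $2n/(n+1)$.

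\section{Applications}\label{apps}

Theorem \ref{thm-1}(ii) concerns singular measures when $n\ge4$, since then $4n/(n+1)<n$. It covers, for instance, the measures on the explicit Salem sets of Fraser and Hambrook \cite{FH} of dimension greater than $4n/(n+1)$. Here are three more classes.

\begin{cor}
Let $n\ge4$. Both conclusions of Theorem \ref{thm-1} hold for all $\psi$ and $\gamma$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu$ is a $k$-fold convolution of a measure $\nu$ with $k\dim_F\nu\ge4$.
\item[(b)] $\mu$ is a smooth compactly supported measure on a smooth hypersurface having at least four non-zero principal curvatures at every point.
\item[(c)] $\mu$ is the occupation measure on $[0,1]$ of a fractional Brownian path in $\RR^n$ of index $H$, where $1/n<H<(n+1)/(4n)$. Here the path lies outside a null set which is independent of $\psi$ and $\gamma$.
\end{enumerate}
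\end{cor}

\begin{proof}
We have $\dim_F\mu\ge4$ in case (a) by definition, and in case (b) by Littman's theorem \cite{Li}. In case (c), $\dim_F\mu\ge1/H$ almost surely by \cite[Chapter 18]{Kah}.
\end{proof}

\section{Remarks on the Proofs}\label{remarks}

Consider the denominators $q\le Q$, with $\psi(q)\approx Q^{-1/n}$. Let $\phi_q$ be a smoothed indicator of the event $\|qx-\gamma_q\|<\psi(q)$, and let $u_q$ be $\phi_q$ minus its mean. The Fourier coefficients of $u_q$ have size $Q^{-1}$ and lie at the points $qk$ with $|k|\lesssim Q^{1/n}$. The largest frequency is therefore about $X=Q^{1+1/n}$. Single terms $u_q$ have coefficients of size $X^{-n/(n+1)}$, and products $u_qu_r$ typically have coefficients of size $X^{-2n/(n+1)}$. These are the two exponents in Theorem \ref{thm-1}.

For Theorem \ref{thm-2} we need a density $F\ge0$ which puts little mass on the union of the events and has Fourier coefficients $O(Q^{-2+\epsilon})$. We take a polynomial in the $u_q$ with \emph{no linear term}. Most of its mass lies where no event occurs. A small part lies where very many events occur together, and this restores the probability of each single event.

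Next we must bound the coefficients of the quadratic term by counting solutions of $qk+rl=\xi$. There are too many solutions when $q,r$ have a large common factor, or when $k,l$ span a plane of small height. We remove the first difficulty by making $F$ equal to $1$ where two such events meet. We remove the second by deleting the offending terms, which have small supremum norm when the targets are random. Terms of higher degree are then controlled by induction.

The passage from $F$ to $\mu$ by an infinite product is Kaufman's \cite{Ka}. As in \cite{Ha}, the divisor bound lets us work with all denominators instead of primes, and this is what allows $\psi$ to be monotone. We also use the truncated inclusion--exclusion polynomials of Brun's sieve and the colour-coding device of Alon, Yuster and Zwick \cite{AYZ}.

\section{Proof of Theorem \ref{thm-1}}\label{proof-1}

The following standard lemma is used in both proofs.

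\begin{lemma}\label{lattice}
Let $\Gamma$ be a lattice of covolume $h$ in a Euclidean plane. Let $\cK$ be a compact convex set of area $V$ in that plane, symmetric about $0$. Then $|\cK\cap\Gamma|\ge V/(4h)$. If $\cK\cap\Gamma$ spans the plane, then $|\cK\cap\Gamma|\le 3V/h$.
\end{lemma}

\begin{proof}
Some translate of $\Gamma$ has at least $V/(4h)$ points in $\frac12\cK$, and their differences lie in $\cK\cap\Gamma$. In the spanning case $V\ge2h$, and Pick's formula for the convex hull of $\cK\cap\Gamma$ gives $|\cK\cap\Gamma|\le 2V/h+2$.
\end{proof}

We may ignore all $q$ with $\psi(q)=0$. Fix $0<\eta<1$. There are $L\ge1$ and continuous functions $v^\pm$ on $\RR^n$ with $|v^\pm(y)|\lesssim(1+|y|)^{-2n}$, with $\widehat{v^\pm}$ supported in $[-L,L]^n$, and with
\begin{equation}\label{sandwich}
v^-\le\one_{(-1,1)^n}\le v^+,\qquad \Big|\int v^\pm-2^n\Big|\le\eta.
\end{equation}
To see this, take continuous compactly supported $h^\pm$ satisfying \eqref{sandwich} with $\eta/2$ in place of $\eta$. Let $\kappa\ge0$ be a Schwartz function of integral $1$ with $\widehat\kappa$ compactly supported. Put $\kappa_t(y)=t^n\kappa(ty)$ and $w=(1+|\cdot|)^{-2n}*\kappa$. Then $w\approx(1+|\cdot|)^{-2n}$, and $|h^\pm*\kappa_t-h^\pm|\le\sigma_tw$ with $\sigma_t\to0$ as $t\to\infty$. So $v^\pm=h^\pm*\kappa_t\pm\sigma_tw$ will do for large $t$.

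Let $v$ be either function. Put $K_q=L/\psi(q)$ and $X_q=qK_q$. By Poisson summation,
$$
\sum_{p\in\ZZ^n}v\Big(\frac{qx-\gamma_q-p}{\psi(q)}\Big)=\psi(q)^n\int v+g_q(x),
$$
where
$$
g_q(x)=\psi(q)^n\sum_{0<|k|\le K_q}\widehat v(\psi(q)k)\,e(k\cdot(qx-\gamma_q)).
$$
The left side majorizes the indicator of $\|qx-\gamma_q\|<\psi(q)$ if $v=v^+$, and minorizes it if $v=v^-$. In this section, implied constants do not depend on $q$, $r$ or $Q$.

If $X_q\le X$, then $\psi(q)\ge q/X$. So if $M$ integers $q\le Q$ have $X_q\le X$, then $\Psi(Q)\ge\sum_{i\le M}(i/X)^n$. Hence
\begin{equation}\label{few}
|\{q\le Q:X_q\le X\}|\lesssim(\Psi(Q)X^n)^{1/(n+1)}.
\end{equation}

\begin{proof}[Proof of (i)]
Choose $a$ with $n/(n+1)<a<1$ and $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-a}$. Then
$$
\Big|\int g_q\,d\mu\Big|\lesssim\psi(q)^n\sum_{0<|k|\le K_q}(q|k|)^{-a}\lesssim X_q^{-a}.
$$
Since $\Psi$ is bounded, \eqref{few} and a dyadic decomposition give $\sum_qX_q^{-a}<\infty$. Take $v=v^+$ and apply the Borel--Cantelli lemma.
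\end{proof}

\begin{proof}[Proof of (ii)]
Choose $a$ with $2n/(n+1)<a<2$ and $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-a}$. Note that $1<a<n$. We claim that
\begin{equation}\label{variance}
\int\Big|\sum_{q\le Q}g_q\Big|^2d\mu\lesssim\Psi(Q)\quad\text{whenever }\Psi(Q)\ge1.
\end{equation}
The left side is at most a constant times
$$
\sum_{q,r\le Q}\psi(q)^n\psi(r)^n\sum_{0<|k|\le K_q}\ \sum_{0<|l|\le K_r}(1+|qk-rl|)^{-a}.
$$

\textbf{Case 1:} $k$ and $l$ are linearly independent. Fix $q,r$ and put $X=\max\{X_q,X_r\}$. If $|qk-rl|\le t$, then the $n$ points $(k_i,l_i)$ span $\RR^2$ and lie in
$$
\{(y,z):|y|\le K_q,\ |z|\le K_r,\ |qy-rz|\le t\}.
$$
This set has area at most $4K_qK_rt/X$. By Lemma \ref{lattice} there are $O((K_qK_rt/X)^n)$ such pairs $(k,l)$. Summing over dyadic $1\le t\le4X$, we find that $(q,r)$ contributes $O(X^{-a})$. By \eqref{few}, the total contribution is at most a constant times
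$$
\sum_{j\ge0}2^{-ja}\big(\Psi(Q)2^{jn}\big)^{2/(n+1)}\lesssim\Psi(Q)^{2/(n+1)}.
$$

\textbf{Case 2:} $k$ and $l$ are linearly dependent. Write $k=bz$ and $l=cz$ with $z\in\ZZ^n\setminus\{0\}$ and $b,c$ non-zero integers. By symmetry we may assume $|b|\le|c|$. There are $O((K_r/|c|)^n)$ choices of $z$, and $|qk-rl|\ge|qb-rc|$. Since $a>1$ and $n\ge3$, the contribution is at most a constant times
$$
\sum_{q\le Q}\psi(q)^n\sum_{0<|b|\le|c|}|c|^{-n}\sum_{r\in\ZZ}(1+|qb-rc|)^{-a}\lesssim\Psi(Q).
$$
This proves \eqref{variance}.

Let $Q_j$ be the least integer with $\Psi(Q_j)\ge j^2$, so that $\Psi(Q_j)\le j^2+1$. By \eqref{variance}, the series $\sum_j\Psi(Q_j)^{-2}|\sum_{q\le Q_j}g_q|^2$ is $\mu$-integrable. Its terms therefore tend to $0$ almost everywhere. Using both $v^+$ and $v^-$, we see that for almost every $x$ all limit points of $N(x,Q_j)/\Psi(Q_j)$ are within $\eta$ of $1$. The same holds for $N(x,Q)/\Psi(Q)$, because $N$ and $\Psi$ are monotone in $Q$ and $\Psi(Q_{j+1})/\Psi(Q_j)\to1$. Now let $\eta\to0$ along a sequence.
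\end{proof}

\section{Proof of Theorem \ref{thm-2}: Notation}\label{notation}

The next proposition supplies one factor of the measure. Its proof ends in Section \ref{function F}.

\begin{prop}\label{stage}
Let $n\ge3$, $0<a<2n/(n+1)$ and $0<\theta<1$, and let $Q_0\ge0$ be an integer. For every sufficiently large integer $Q$ there are points $\gamma_q\in\TT^n$ $(Q_0<q\le Q)$ and a trigonometric polynomial $F\ge0$ on $\TT^n$ such that
\begin{align}
|\widehat{(F-1)}(\xi)|&\le\theta(1+|\xi|)^{-a}\quad\text{for all }\xi\in\ZZ^n,\label{stage-1}\\
\int_EF(x)\,dx&\le\theta.\label{stage-2}
\end{align}
Here $E=\bigcup_{Q_0<q\le Q}\{x\in\TT^n:\|qx-\gamma_q\|\le\delta\}$ and $\delta=\frac14(Q-Q_0)^{-1/n}$.
\end{prop}

Fix $0<\epsilon<1/4$ with $(1+1/n)a\le2-6\epsilon$, and put $m=\lceil9/\theta\rceil$. Until the end of Section \ref{function F}, the integer $Q$ is large and implied constants may depend on $n,a,\theta,\epsilon,Q_0$. Define
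\begin{gather*}
\cQ=\{Q_0+1,\dots,Q\},\qquad R=|\cQ|,\qquad\beta=1/R,\qquad D=Q^\epsilon,\\
\Lambda=(\log Q)^2,\qquad K=\lceil nm/\delta\rceil,\qquad \cB=\{k\in\ZZ^n:|k|\le K\}.
\end{gather*}
Thus $|\cB|\approx K^n\approx1/\beta\approx Q$.

Let $\phi$ be the convolution on $\TT^n$ of the indicator of $\{\|y\|\le2\delta\}$ with the product of $n$ Fej\'er kernels of degree $K$. Each of these kernels has mass at most $1/(K\delta)$ outside $[-\delta,\delta]$. Hence
\begin{equation}\label{phi}
0\le\phi\le1,\qquad\int\phi=\beta,\qquad\phi(y)\ge1-1/m\ \text{ for }\|y\|\le\delta.
\end{equation}
Put $u=\phi-\beta$. Then $\widehat u$ is supported in $\cB\setminus\{0\}$ and $|\widehat u|\le\beta$, so
\begin{equation}\label{u-norms}
\sum_k|\widehat u(k)|\lesssim1,\qquad\sum_k|\widehat u(k)|^2\lesssim\beta.
\end{equation}

Choose the targets $\gamma_q$ $(q\in\cQ)$ independently and uniformly in $\TT^n$. Write
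$$
y_q=qx-\gamma_q,\qquad\phi_q(x)=\phi(y_q),\qquad u_q(x)=u(y_q).
$$
For fixed $x$, the points $y_q$ are independent and uniform.

An event holds \emph{with overwhelming probability} if it fails with probability $O_A(Q^{-A})$ for every $A$. All such statements below are uniform in their parameters, so we may intersect $Q^{O(1)}$ of them. We use Bernstein's inequality in the following form. If $Z_i$ are independent complex random variables of mean zero, then
\begin{equation}\label{bernstein}
\max_i|Z_i|\lesssim M,\quad\sum_i\EE|Z_i|^2\lesssim M^2
\quad\Longrightarrow\quad\Big|\sum_iZ_i\Big|\le\Lambda M
\end{equation}
with overwhelming probability.

Suppose a random function on $\TT^n$ always has Lipschitz constant $Q^{O(1)}$, and at each point it obeys a bound $M\ge1/Q$ with overwhelming probability. By considering a net with $Q^{O(1)}$ points, we see that with overwhelming probability it obeys the bound $2M$ everywhere. For example, \eqref{bernstein} with $M=1$ and $Z_q=u_q(x)$ shows that, with overwhelming probability,
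\begin{equation}\label{total}
\sum_{q\in\cQ}(\phi_q(x)+\beta)\lesssim\Lambda\quad\text{for all }x\in\TT^n.
\end{equation}

\section{Proof of Theorem \ref{thm-2}: Counting Representations}\label{counting}

Call distinct $q,r\in\cQ$ \emph{linked} if
$$
\frac{\max\{q,r\}}{\gcd(q,r)}<\frac QD.
$$
If $r$ is linked to $q$, then $r$ is a divisor of $q$ times a positive integer less than $Q/D$. The divisor bound \cite[Theorem 315]{HW} says that $q$ has at most $D^{1/2}$ divisors when $Q$ is large. So each element of $\cQ$ is linked to at most $\Delta$ others, where
\begin{equation}\label{degree}
\Delta=QD^{-1/2},\qquad\beta\Delta\lesssim D^{-1/2}.
\end{equation}

Call $(k,l)\in\cB^2$ \emph{generic} if $k$ and $l$ span a plane which contains at most $D$ points of $\cB$. The height of a rational plane $V\subseteq\RR^n$ is the covolume of $V\cap\ZZ^n$. Note that $V\cap[-K,K]^n$ has area $\approx K^2$.

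\begin{lemma}\label{nongeneric}
The number of non-generic pairs in $\cB^2$ is $O(K^{2n}/D)$.
\end{lemma}

\begin{proof}
A linearly dependent pair consists of multiples of a primitive vector $z\in\cB$. The number of such pairs is at most a constant times $\sum_{0<|z|\le K}(K/|z|)^2\lesssim K^n$, which is acceptable.

Suppose $k,l$ span a plane of height $h$. By Lemma \ref{lattice} this plane contains $O(K^2/h)$ points of $\cB$, so $h\lesssim K^2/D$ if $(k,l)$ is not generic. By a theorem of Schmidt \cite{Sch}, there are $O(H^n)$ rational planes in $\RR^n$ of height at most $H$. Summing $H^n(K^2/H)^2$ over dyadic $H\lesssim K^2/D$ gives $O(K^{2n}D^{2-n})$.
\end{proof}

\begin{lemma}\label{reps}
For each $\xi\in\ZZ^n$, the equation $qk+rl=\xi$ has $O(D^5)$ solutions with $q,r\in\cQ$ distinct and not linked and with $(k,l)$ generic.
\end{lemma}

\begin{proof}
There are no solutions if $\xi=0$, so assume $\xi\ne0$. The pair $(k,l)$ determines $(q,r)$, and a plane contains at most $D^2$ generic pairs. It is therefore enough to show that the solutions span $O(D^3)$ different planes. Each of these planes contains $\xi$.

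\textbf{Case 1:} $n\ge4$. Suppose $(q,r,k,l)$ and $(q',r',k',l')$ are solutions with different planes. Then $k,l,k',l'$ span a space of dimension $3$, so the linear relations among them form a line. By Cramer's rule this line contains a non-zero integer vector whose entries are $3\times3$ minors, and so have size at most $6K^3$. It also contains the primitive vector $(q,r,-q',-r')/g$, where $g=\gcd(q,r,q',r')\le\gcd(q,r)$. Therefore
$$
Q^{1-\epsilon}\le\max\{q,r\}/g\le6K^3\lesssim Q^{3/4},
$$
which is false for large $Q$. Hence there is at most one plane.

\textbf{Case 2:} $n=3$. Take a solution, with plane $V$ of height $h$. Let $d$ be the index of $\ZZ k+\ZZ l$ in $V\cap\ZZ^3$, so that $k\times l$ has length $dh$. Apply the lower bound of Lemma \ref{lattice} to $V\cap[-K,K]^3$ and to the parallelogram with vertices $\pm k,\pm l$. This gives
$$
h\gtrsim K^2/D,\qquad d\le2D.
$$
Put $g=\gcd(q,r)$, and let $c$ be the greatest common divisor of the entries of $\xi$. The vector $\xi/g$ is primitive in $\ZZ k+\ZZ l$, so $c/g$ divides $d$. Thus $c\le2gD$. From $\xi\times l=q\,(k\times l)$ and $\xi\times k=-r\,(k\times l)$ we get
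$$
K|\xi|\gtrsim\max\{q,r\}\,h\gtrsim gQK^2/D^2.
$$
The lattice $\xi^\perp\cap\ZZ^3$ has covolume $\approx|\xi|/c$, which is therefore $\gtrsim QK/D^3$. Every plane arising from a solution has a normal vector of length $O(K^2)$ in this lattice. If there are at least two planes, their normals span $\xi^\perp$. Lemma \ref{lattice} then bounds their number by $O(K^3D^3/Q)=O(D^3)$.
\end{proof}

\section{Proof of Theorem \ref{thm-2}: The Key Lemma}\label{key}

\begin{lemma}\label{key lemma}
Fix $j\ge2$. Let $\cQ_1,\dots,\cQ_j$ be disjoint subsets of $\cQ$, and let
$$
P=\sum_{q_1\in\cQ_1,\dots,q_j\in\cQ_j}b(q_1,\dots,q_j)\,u_{q_1}\cdots u_{q_j}.
$$
Assume the coefficients $b$ are real, non-random and $O(1)$, and that they vanish when $q_1$ and $q_2$ are linked. Then $P=P'+P''$, where $P'$ is a real trigonometric polynomial with frequencies in $\{|\xi|\le jQK\}$, and with overwhelming probability
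$$
\sup_\xi|\widehat{P'}(\xi)|\lesssim\beta^2D^5\Lambda^{j-2},\qquad\|P''\|_\infty\lesssim D^{-1/2}\Lambda^j.
$$
\end{lemma}

\begin{proof}
In each term of $P$, expand
$$
u_{q_1}u_{q_2}=\sum_{k,l\in\cB}\widehat u(k)\widehat u(l)\,e(k\cdot y_{q_1}+l\cdot y_{q_2}).
$$
Let $P'$ come from the generic pairs $(k,l)$ and $P''$ from the others. The function $P'$ is real because genericity is invariant under $(k,l)\mapsto(-k,-l)$. Its frequencies are in the stated range. We prove the estimates by induction on $j$.

Let $j=2$. The bound for $\widehat{P'}$ follows from Lemma \ref{reps} and $|\widehat u|\le\beta$. For $l\in\cB$, let $\cB_l$ be the set of $k\in\cB$ such that $(k,l)$ is not generic, and put $\rho_l=\beta|\cB_l|$. By Lemma \ref{nongeneric},
\begin{equation}\label{rho}
\rho_l\lesssim1,\qquad\sum_{l\in\cB}\rho_l\lesssim\frac1{\beta D}.
\end{equation}
Fix $x$. For $r\in\cQ_2$ and $l\in\cB$ put
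$$
U_{r,l}=\sum_{q\in\cQ_1}b(q,r)\sum_{k\in\cB_l}\widehat u(k)e(k\cdot y_q).
$$
The terms indexed by $q$ are independent, have mean zero, and are $O(\rho_l)=O(\rho_l^{1/2})$. Their variances sum to $O(R\beta^2|\cB_l|)=O(\rho_l)$. By \eqref{bernstein}, with overwhelming probability $|U_{r,l}|\le\Lambda\rho_l^{1/2}$ for all $r$ and $l$.

Condition on targets $(\gamma_q)_{q\in\cQ_1}$ for which this holds. Then
$$
P''(x)=\sum_{r\in\cQ_2}\ \sum_{l\in\cB}\widehat u(l)U_{r,l}\,e(l\cdot y_r)
$$
is a sum over $r$ of independent variables of mean zero. By \eqref{rho} and the Cauchy--Schwarz inequality, each is at most
$$
\beta\Lambda\sum_l\rho_l^{1/2}\le\beta\Lambda|\cB|^{1/2}\Big(\sum_l\rho_l\Big)^{1/2}\lesssim\Lambda D^{-1/2}.
$$
Their variances sum to at most $R\beta^2\Lambda^2\sum_l\rho_l\lesssim\Lambda^2/D$. So \eqref{bernstein} gives $|P''(x)|\le\Lambda^2D^{-1/2}$ with overwhelming probability. Passing to a net completes the case $j=2$.

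Now let $j\ge3$. Write $P=\sum_{r\in\cQ_j}u_rP_r$, where each $P_r$ is a sum of the same form with $j-1$ factors. Then $P'=\sum_ru_rP_r'$ and $P''=\sum_ru_rP_r''$. The bound for $P''$ follows from the inductive hypothesis and \eqref{total}.

The functions $P'_r$ do not depend on the targets indexed by $\cQ_j$. Condition on the other targets. With overwhelming probability they satisfy $|\widehat{P'_r}|\lesssim M=\beta^2D^5\Lambda^{j-3}$ for all $r$. We have
$$
\widehat{P'}(\xi)=\sum_{r\in\cQ_j}\ \sum_{k}\widehat u(k)\,e(-k\cdot\gamma_r)\,\widehat{P_r'}(\xi-rk).
$$
The terms indexed by $r$ are independent and have mean zero. By \eqref{u-norms}, each is $O(M)$ and has variance $O(\beta M^2)$. Since $R\beta=1$, \eqref{bernstein} gives $|\widehat{P'}(\xi)|\le\Lambda M$ with overwhelming probability. Only $Q^{O(1)}$ frequencies need to be considered.
\end{proof}

\section{Proof of Theorem \ref{thm-2}: The Function $F$}\label{function F}

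We first construct a function of subsets $\omega\subseteq\cQ$. Under $\PP_\beta$ and $\EE_\beta$, each $q$ belongs to $\omega$ independently with probability $\beta$. Under $\PP_x$ and $\EE_x$, the targets are fixed and each $q$ belongs to $\omega$ independently with probability $\phi_q(x)$. For each $x$, the average of $\PP_x$ over the targets is $\PP_\beta$. Every moment of $|\omega|$ under $\PP_\beta$ is $O(1)$.

\begin{lemma}\label{poly}
There is a polynomial $f$ of degree at most $2m$, with coefficients $O(1)$, which is non-negative on $\{0,1,2,\dots\}$ and satisfies $f(0)\le4$ and
$$
\EE_\beta f(|\omega|)=1,\qquad\EE_\beta\big[|\omega|f(|\omega|)\big]=1,\qquad\EE_\beta\big[f(|\omega|)\one_{\omega\ne\emptyset}\big]\le1/m.
$$
\end{lemma}

\begin{proof}
The polynomials $f_0(t)=\binom{t-1}{2m}$ and $f_1(t)=\binom t{2m}$ are non-negative at the integers. We have $f_0(0)=1$, $f_1(0)=0$ and $tf_0(t)=(2m+1)\binom t{2m+1}$. Also $\EE_\beta\binom{|\omega|}j=\binom Rj\beta^j\le1/j!$. Hence
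$$
\EE_\beta f_0(|\omega|)\ge(1-\beta)^R\ge\tfrac14,\qquad\EE_\beta\big[|\omega|f_0(|\omega|)\big]\le\frac1{(2m)!},\qquad\EE_\beta f_1(|\omega|)\gtrsim1.
$$
Let $g_i=f_i/\EE_\beta f_i(|\omega|)$ and $m_i=\EE_\beta[|\omega|g_i(|\omega|)]$. Then $m_0\le4/(2m)!<1$. Since $f_1$ vanishes at $0,\dots,2m-1$, we have $m_1\ge2m$. Put $\lambda=(1-m_0)/(m_1-m_0)$, so that $0<\lambda\le1/(2m)$. The polynomial $f=(1-\lambda)g_0+\lambda g_1$ satisfies the two identities and $f(0)\le4$. The last expectation in the statement is at most $m_0+\lambda\le1/m$.
\end{proof}

By symmetry, the second identity says that $\EE_\beta f(|\omega\setminus\{q\}|+1)=1$ for each $q$. Deleting $O(1)$ further elements from $\omega$ changes such expectations by $O(\beta)$. So for $|A|=O(1)$,
\begin{equation}\label{f-means}
\EE_\beta f(|\omega\setminus A|+i)=1+O(\beta)\qquad(i=0,1).
\end{equation}

Fix an integer $s\ge2$ with $\epsilon(s/4-1)>4n$, and put $T=\binom s2$ and $J=2m+2T$. Let $Z(\omega)$ be the number of linked pairs in $\omega$. Define
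$$
G^*(\omega)=\begin{cases}f(|\omega|)&\text{if }Z(\omega)=0,\\1&\text{if }Z(\omega)\ge1,\end{cases}
\qquad
G(\omega)=1+\big(f(|\omega|)-1\big)\prod_{i=1}^T\Big(1-\frac{Z(\omega)}i\Big).
$$
Then $G^*\ge0$, and $G=G^*$ whenever $Z\le T$. Both functions are $O((1+|\omega|)^J)$. Moreover $G$ is a polynomial of degree at most $J$ in the variables $\one_\omega(q)$. It therefore has an expansion
$$
G(\omega)=\sum_{|A|\le J}c_A\prod_{q\in A}(\one_\omega(q)-\beta),\qquad
c_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\EE_\beta G((\omega\setminus A)\cup B).
$$
In particular $c_A=O(1)$. Writing $u_A=\prod_{q\in A}u_q$, we obtain
\begin{equation}\label{expansion}
\EE_xG=\sum_{|A|\le J}c_Au_A(x).
\end{equation}
Call $A\subseteq\cQ$ a \emph{clique} if any two distinct elements of $A$ are linked. The empty set and all singletons are cliques.

\begin{lemma}\label{cliques}
We have $c_\emptyset=1+O(D^{-1/4})$. If $A$ is a clique with $1\le|A|\le s$, then $c_A=O(D^{-1/4})$.
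\end{lemma}

\begin{proof}
Let $A$ be a clique with $|A|\le s$, and let $B\subseteq A$. Consider the event that $\omega\setminus A$ contains a linked pair or an element linked to an element of $A$. By \eqref{degree} its probability is at most $R\Delta\beta^2+s\Delta\beta\lesssim D^{-1/2}$. Off this event, $Z((\omega\setminus A)\cup B)=\binom{|B|}2\le T$. Thus $G((\omega\setminus A)\cup B)$ equals $1$ if $|B|\ge2$, and equals $f(|\omega\setminus A|+|B|)$ if $|B|\le1$. By \eqref{f-means} and the Cauchy--Schwarz inequality,
$$
\EE_\beta G((\omega\setminus A)\cup B)=1+O(D^{-1/4}).
$$
Insert this in the formula for $c_A$.
\end{proof}

Let $\cT$ be the family of sets $A\subseteq\cQ$ of size $s$ or $s+1$ in which every element is linked to some other element. Every clique of size at least $s$ contains a member of $\cT$. So does every $\omega$ with $Z(\omega)>T$: the linked pairs of $\omega$ cover more than $s$ elements, and we may add them one pair at a time until at least $s$ elements are covered. Put
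$$
Y(x)=\sum_{A\in\cT}\prod_{q\in A}(\phi_q(x)+\beta).
$$

\begin{lemma}\label{Y}
With probability $1-o(1)$ as $Q\to\infty$, we have $\|Y\|_\infty\le2/D$.
\end{lemma}

\begin{proof}
A member of $\cT$ of size $j$ is spanned by a forest of linked pairs with $c\le j/2$ trees. For given $c$ there are $O(R^c\Delta^{j-c})$ such sets. Hence, for each $x$,
$$
\EE\,Y(x)\lesssim(\beta\Delta)^{s/2}\lesssim D^{-s/4}.
$$
Take a grid of $Q^{4n}$ points with spacing $Q^{-4}$. By Markov's inequality and the choice of $s$, the probability that $Y>1/D$ somewhere on the grid is $O(Q^{4n}D^{1-s/4})=o(1)$. We have $|\nabla\phi_q|\lesssim QK$. So when \eqref{total} holds, $|\nabla Y|\lesssim\Lambda^sQ^2K\lesssim Q^3$, and the bound extends from the grid to $\TT^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stage}]
We first arrange the non-clique terms of \eqref{expansion} so that Lemma \ref{key lemma} applies. There is a family of $O(\log Q)$ maps $\chi:\cQ\to\{1,\dots,J\}$ with the following property: for any distinct $q_1,\dots,q_j\in\cQ$ with $j\le J$, some $\chi$ in the family has $\chi(q_i)=i$ for all $i$. Indeed, a random map works for a given tuple with probability at least $J^{-J}$, and there are at most $JQ^J$ tuples.

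List each non-clique $A$ with $|A|\le J$ as $q_1,\dots,q_j$, in such a way that $q_1$ and $q_2$ are not linked. Assign $A$ to one map $\chi$ that works for this list. This splits the non-clique part of \eqref{expansion} into $O(\log Q)$ sums of the form in Lemma \ref{key lemma}, with $\cQ_i=\chi^{-1}(i)$. Adding their decompositions, we write that part as $P'+P''$. Here $P'$ is real, its frequencies satisfy $|\xi|\le JQK$, and with overwhelming probability
\begin{equation}\label{P bounds}
\sup_\xi|\widehat{P'}(\xi)|\lesssim\beta^2D^5\Lambda^J,\qquad\|P''\|_\infty\lesssim D^{-1/2}\Lambda^{J+1}.
\end{equation}

Next put $H(x)=\EE_x[G^*\one_{\omega\ne\emptyset}]\ge0$. By Lemma \ref{poly} and \eqref{degree},
$$
\EE\int H=\EE_\beta[G^*\one_{\omega\ne\emptyset}]\le1/m+\PP_\beta(Z\ge1)\le2/m.
$$
So $\int H\le4/m$ with probability at least $1/2$. We may therefore fix targets for which this inequality, \eqref{total}, \eqref{P bounds} and the bound of Lemma \ref{Y} all hold.

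We now estimate the remaining terms uniformly in $x$, using $|u_q|\le\phi_q+\beta$ and \eqref{total}. By Lemma \ref{cliques}, the cliques of size at most $s$ contribute $1+O(D^{-1/4}\Lambda^s)$ to \eqref{expansion}. The larger cliques contribute $O(Y(x)\Lambda^J)=O(\Lambda^J/D)$. Moreover,
$$
\PP_x(Z>T)\le Y(x)\le2/D,\qquad\EE_x(1+|\omega|)^{2J}\lesssim\Lambda^{2J}.
$$
The Cauchy--Schwarz inequality gives $|\EE_xG-\EE_xG^*|\lesssim\Lambda^JD^{-1/2}$. Altogether, for large $Q$,
$$
|1+P'(x)-\EE_xG^*|\le D^{-1/5}\quad\text{for all }x\in\TT^n.
$$
Define
$$
F=1+D^{-1/5}+P'.
$$
Since $G^*\ge0$, we have $0\le F(x)\le\EE_xG^*+2D^{-1/5}$.

Every frequency $\xi$ of $P'$ satisfies $(1+|\xi|)^a\lesssim Q^{(1+1/n)a}\le Q^{2-6\epsilon}$. So \eqref{P bounds} gives $(1+|\xi|)^a|\widehat{P'}(\xi)|\lesssim Q^{-\epsilon}\Lambda^J$, and \eqref{stage-1} follows for large $Q$.

If $x\in E$, then $\phi_q(x)\ge1-1/m$ for some $q$ by \eqref{phi}. Hence $\PP_x(\omega=\emptyset)\le1/m$, and $\EE_xG^*\le4/m+H(x)$. Therefore
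$$
\int_EF\le8/m+2D^{-1/5}\le9/m\le\theta,
$$
which is \eqref{stage-2}.
\end{proof}

\section{Proof of Theorem \ref{thm-2}: The Measure $\mu$}\label{measure}

Let $a_j$ be positive numbers increasing strictly to $2n/(n+1)$. Put $Q_0=0$ and $\Pi_0=1$. We construct integers $Q_j$, non-negative trigonometric polynomials $\Pi_j$, and smooth functions $\chi_j$ on $\TT^n$ by induction.

At step $j\ge1$, apply Proposition \ref{stage} with $a_j$, $\theta_j$ and $Q_{j-1}$ in place of $a$, $\theta$ and $Q_0$, where $\theta_j$ is chosen below. We obtain $Q_j>2Q_{j-1}$, targets $\gamma_q$ for $Q_{j-1}<q\le Q_j$, a polynomial $F_j$, a radius $\delta_j$, and a compact set $E_j$. Put $\Pi_j=\Pi_{j-1}F_j$. By \eqref{stage-1} and \eqref{stage-2},
\begin{align*}
|\widehat{\Pi_j}(\xi)-\widehat{\Pi_{j-1}}(\xi)|&\le\theta_j(1+|\xi|)^{-a_j}\sum_\zeta|\widehat{\Pi_{j-1}}(\zeta)|(1+|\zeta|)^{a_j},\\
\Big|\int\chi_i(\Pi_j-\Pi_{j-1})\Big|&\le\theta_j\sum_\zeta|\widehat{\chi_i\Pi_{j-1}}(\zeta)|\qquad(1\le i<j),\\
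\int_{E_j}\Pi_j&\le\theta_j\|\Pi_{j-1}\|_\infty.
\end{align*}
The factors multiplying $\theta_j$ are finite and are known before step $j$. Choose $\theta_j$ so small that the first right side is at most $2^{-j-1}(1+|\xi|)^{-a_j}$ and the other two are less than $2^{-j}$. Since $E_j$ is compact, we can then choose a smooth $\chi_j\ge\one_{E_j}$ with $\int\chi_j\Pi_j<2^{-j}$.

The masses $\widehat{\Pi_j}(0)$ lie in $[1/2,3/2]$, and all Fourier coefficients converge. So the measures $\Pi_j\,dx$ converge weakly to a non-zero measure $\nu$ on $\TT^n$. For each $j$,
$$
|\widehat\nu(\xi)-\widehat{\Pi_j}(\xi)|\le(1+|\xi|)^{-a_j}.
$$
As $\Pi_j$ is a trigonometric polynomial, $|\widehat\nu(\xi)|\lesssim_a(1+|\xi|)^{-a}$ for every $a<2n/(n+1)$. Also
\begin{equation}\label{small}
\nu(E_i)\le\int\chi_i\,d\nu\le2^{-i}+\sum_{j>i}2^{-j}=2^{1-i}.
\end{equation}

Define $\psi(q)=\delta_j=\frac14(Q_j-Q_{j-1})^{-1/n}$ for $Q_{j-1}<q\le Q_j$. The differences $Q_j-Q_{j-1}$ increase, so $\psi$ is non-increasing. Each block contributes $4^{-n}$ to $\sum\psi(q)^n$, so the series diverges. Regard the targets as points of $[0,1)^n$. The set $W(\psi,\gamma)$ is $\ZZ^n$-periodic, and its image in $\TT^n$ lies in $\limsup_jE_j$. This set is $\nu$-null by \eqref{small} and the Borel--Cantelli lemma.

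Finally, extend $\nu$ periodically to $\RR^n$. Let $w\ge0$ be smooth, compactly supported, and positive on $[0,1]^n$, normalized so that $d\mu=w\,d\nu$ is a probability measure. Then $\mu(W(\psi,\gamma))=0$. For every $a<2n/(n+1)$,
$$
|\widehat\mu(\xi)|=\Big|\sum_{\zeta\in\ZZ^n}\widehat\nu(\zeta)\widehat w(\xi-\zeta)\Big|\lesssim_a(1+|\xi|)^{-a}\quad\text{for all }\xi\in\RR^n.
$$
Hence $\dim_F\mu\ge4n/(n+1)$. Strict inequality would contradict Theorem \ref{thm-1}(ii). This proves Theorem \ref{thm-2}. \qed

\section{Questions for Further Study}\label{questions}

What is the threshold for a fixed target, and in particular for $\gamma=0$? By Theorem \ref{thm-1} and Section \ref{mot-2}, the least Fourier dimension beyond which the homogeneous zero--one law always holds lies between $2n/(n+1)$ and $4n/(n+1)$. Our construction does not decide the matter, because Lemmas \ref{key lemma} and \ref{Y} use the independence of the targets.

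Does the divergence half fail in $\RR^2$ for some measure of Fourier dimension $2$? Lemma \ref{reps} is false in the plane, so one would need cancellation in the quadratic term itself.

For $m$ linear forms in $n$ variables, the heuristic of Section \ref{remarks} suggests the threshold $\min\{mn,\,4mn/(m+n)\}$ for divergence. Is this the true value?

\end{document}
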